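\documentclass[reqno]{amsart}

\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition*}{Proposition}
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem*{remark*}{Remark}

\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}

\begin{document}

\title[Three-valent graphs and Hamiltonian $G$-manifolds]
{Three-valent graphs and Hamiltonian $G$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The fixed points and invariant spheres of a Hamiltonian GKM manifold
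form a graph drawn in the dual of the Lie algebra of the torus. We
determine which three-valent graphs occur: they are those for which
certain zeroth Betti numbers are equal to one. This extends Delzant's
existence theorem to dimension six, the first dimension in which a GKM
action need not be toric. We also determine which of these graphs come
from K\"ahler manifolds.
\end{abstract}

\maketitle

\subsection*{Introduction}

Guillemin and Zara \cite{GZ} showed that several theorems about torus
actions can be proved for any labeled graph which obeys a few axioms.
Their results suggested that the localization identities say nothing
about the isotropy weights beyond what these axioms say. The full test
of this point of view is the converse problem: given the graph, find
the manifold. In this article we solve the converse problem for
Hamiltonian actions in dimension six.

The article has two parts. Part~1 is about $G$-manifolds. In
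sections~\ref{sec:1.1}--\ref{sec:1.2} we recall the moment graph of
such a manifold and a condition which its zeroth Betti numbers have to
satisfy. In section~\ref{sec:1.3} we review earlier work on the
converse problem and state our two theorems. The first says that for
three-valent graphs this condition is sufficient. The second says when
the manifold can be taken to be K\"ahler. In section~\ref{sec:1.4} we
work out what the theorems mean for unimodular graphs.

Part~2 starts from an abstract graph. In
sections~\ref{sec:2.1}--\ref{sec:2.4} we extract from it a polygon, a
two-dimensional complex lying over the polygon, and some concave
functions. In section~\ref{sec:2.5} we use these functions to write
down a K\"ahler manifold over each thin strip of the polygon. The
complex structures over neighboring strips usually disagree, but we
show in section~\ref{sec:2.6} that the symplectic structures agree.
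The theorems are proved in sections~\ref{sec:2.7}--\ref{sec:2.8}.

Our method is confined to valence three. We do not solve the converse
problem in higher valence, and we do not classify the manifolds which
have a given graph.

\setcounter{section}{1}
\subsection{Moment graphs}
\label{sec:1.1}

Let $G$ be a two-dimensional torus, $\fg$ its Lie algebra and
$\Lambda\subset\fg^*$ its weight lattice. A basis of $\Lambda$ fixes an
area form, $\det$, on $\fg^*$. Let $(M,\omega)$ be a compact connected
symplectic six-manifold with an effective Hamiltonian action of $G$
and moment map $\Phi$. Our conventions are that
$\iota(\eta_M)\omega=-d\Phi^\eta$ for $\eta\in\fg$, and that near a
fixed point $p$ with weights $\alpha_i$ there are coordinates in which
$\Phi=\Phi(p)+\sum|z_i|^2\alpha_i$.

One says that $M$ is a \emph{GKM manifold} \cite{GKM} if $M^G$ is
finite and the weights at each fixed point are pairwise linearly
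independent. The orbits of dimension at most one then form a finite
union of two-spheres. Let $\Gamma$ be the three-valent graph whose
vertices are the fixed points and whose edges are these spheres, and
let $\alpha_{p,e}$ be the weight at $p$ of the sphere $e$. The
following properties are standard; in them $e$ is an edge joining $p$
to $q$.
\begin{enumerate}
\item[(A1)] $\alpha_{p,e}=-\alpha_{q,e}$.
\item[(A2)] The three weights at each vertex are pairwise linearly
independent and generate $\Lambda$.
\item[(A3)] The other two weights at $p$ can be matched with the other
two weights at $q$ so that matched weights are congruent modulo
$\ZZ\alpha_{p,e}$.
\item[(A4)] $\Phi(q)-\Phi(p)$ is a positive multiple of $\alpha_{p,e}$.
\end{enumerate}

\begin{definition}
A \emph{moment graph} is a finite connected three-valent graph
$\Gamma$ together with vectors $\alpha_{p,e}\in\Lambda$ and a map
$\Phi$ from its vertices to $\fg^*$ satisfying (A1)--(A4). It is
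\emph{realized} by $M$ if it is isomorphic to the graph just described.
\end{definition}

In the language of \cite{GZ}, $\alpha$ is an integral axial function
and $\Phi$ is a symplectic structure on $(\Gamma,\alpha)$. We extend
$\Phi$ linearly over the edges. The resulting segments are allowed to
cross or overlap.

\subsection{Zeroth Betti numbers}
\label{sec:1.2}

For a finite subgroup $H$ of $G$, let $\Gamma_H$ be the subgraph
consisting of all the vertices and of those edges whose weights are
trivial on $H$. Call $\xi\in\fg$ \emph{generic} if no weight vanishes
on it. A vertex $p$ of a subgraph is a \emph{local minimum} if
$\alpha_{p,e}(\xi)>0$ for all edges $e$ of the subgraph at $p$. For a
component of $\Gamma_H$ the number of local minima is its zeroth Betti
number, which does not depend on $\xi$ \cite{GZ}. We will be concerned
with the condition:
\begin{enumerate}
\item[(B)] For every finite subgroup $H$ of $G$, the trivial one
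included, every connected component of $\Gamma_H$ has zeroth Betti
number one.
\end{enumerate}
A hypothesis of this kind, for connected subgroups, appears in
\cite{GZ}.

\begin{proposition*}
A moment graph which is realized satisfies \emph{(B)}.
\end{proposition*}

\begin{proof}
A component $N$ of $M^H$ is a compact connected Hamiltonian
$G$-manifold, so $\Phi^\xi$ has just one local minimum on it
\cite{A,GS}. Every fixed point in $N$ is joined to this minimum by a
descending path in $\Gamma_H$. Thus the fixed points and spheres in
$N$ form one component of $\Gamma_H$, and this component has one local
minimum.
\end{proof}

\subsection{The realization problem}
\label{sec:1.3}

When the valence equals the dimension of the torus, the realization
problem is solved by Delzant's theorem \cite{D}. This covers GKM
manifolds of dimension two and four, and six-manifolds on which a
three-torus acts. What remains in dimension six is the situation of
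\S\ref{sec:1.1}, and here the answer cannot come from algebraic
geometry alone: Tolman \cite{To} and Woodward \cite{W} found examples
with no invariant K\"ahler structure.

Goertsches, Konstantis and Zoller have determined which three-valent
graphs come from \emph{smooth} GKM manifolds \cite{GKZ2,GKZ3}. They
have also constructed Hamiltonian realizations of graphs which fiber
over a polygon \cite{GKZ1}. Karshon and Tolman \cite{KT} have a general
existence theorem for Hamiltonian actions of complexity one, but it is
for \emph{tall} actions, those whose nonempty reduced spaces are all
two-dimensional. The manifolds of \S\ref{sec:1.1} are never tall. In
the opposite direction, Holmes \cite{Ho} has used Gromov--Witten
theory to obtain restrictions on Hamiltonian GKM manifolds. Our main
result shows that in dimension six every restriction on the graph is a
consequence of (A1)--(A4) and (B).

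\begin{theorem}
\label{th:1.1}
A moment graph is realized by a compact connected Hamiltonian GKM
manifold if and only if it satisfies \emph{(B)}.
\end{theorem}

In particular, to decide whether $(\Gamma,\alpha)$ comes from a
Hamiltonian manifold, one has only to count local minima and solve the
linear conditions (A4).

In \S\ref{sec:2.2} we will attach to a moment graph satisfying (B) a
compact complex $\Sigma$, its \emph{skeleton}, with a map
$\Phi:\Sigma\to\fg^*$. It is made of the edges which are not on the
boundary of the moment polygon, together with a convex polygon for each
two-valent component of a graph $\Gamma_H$.

\begin{theorem}
\label{th:1.2}
A moment graph satisfying \emph{(B)} is realized by a K\"ahler
manifold with $G$-invariant complex structure if and only if $\Phi$ is
injective on each connected component of $\Sigma$.
\end{theorem}

Several ingredients of the proofs are borrowed. The skeleton is a
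combinatorial version of the one in \cite{KT}. The description of
algebraic actions of complexity one by concave functions attached to
points of a curve comes from \cite{AH,IS}, and the equations of
\S\ref{sec:2.5} have the form of the Cox rings in \cite{HS}. The
splitting in \S\ref{sec:2.6} is modeled on the deformations of
\cite{IV}, and the result of that section is a relative of Karshon's
uniqueness theorem in dimension four \cite{Ka}. Gluing K\"ahler pieces
along a level set is the method of \cite{To}.

\subsection{Unimodular graphs}
\label{sec:1.4}

Call a moment graph \emph{unimodular} if any two weights at a vertex
form a basis of $\Lambda$. Such graphs can be produced as follows. Let
$\Delta$ be a Delzant polygon. Let $C$ be a finite graph with vertices
of valence one and three, drawn in $\Delta$ with straight edges of
rational slope, crossings being allowed. Suppose that:
\begin{enumerate}
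\item at each three-valent vertex the primitive vectors along the
edges generate $\Lambda$ and add up to zero;
\item the one-valent vertices are placed bijectively at the corners of
$\Delta$, and the edge at a corner points along the sum of the
primitive vectors of the two sides.
\end{enumerate}
Thus $C$ is an immersed tropical curve with a leg in each corner.

\begin{corollary}
The graph $\partial\Delta\cup C$, labeled by primitive vectors, is
realized by a Hamiltonian GKM manifold, and every unimodular graph
which is realized has this form. It has a K\"ahler realization if and
only if no connected component of $C$ crosses or touches itself.
\end{corollary}

\begin{proof}
Along a side of $\Delta$ the other weights all have determinant $1$
with the suitably oriented side. Along an edge of $C$ they have
determinants $1$ and $-1$ at each end. This gives (A3). The local
minima are corners of $\Delta$, so there is just one, and for $H\ne1$
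the components of $\Gamma_H$ are vertices and single edges. Hence (B)
holds, and $\Sigma=C$. The converse follows from Lemma~\ref{lem:1}
below, since the relation among the weights at a vertex has
coefficients $\pm1$.
\end{proof}

\begin{example}
A square with its two diagonals is the graph of the three-dimensional
quadric. The diagonals cross, but they are different components of $C$.
\end{example}

\begin{example}
Let $\Delta$ have corners $(0,0)$, $(4,0)$, $(1,3)$, $(0,3)$. Join
$(1,1)$ to $(0,0)$, $(1,3)$ and $(2,1)$, and join $(2,1)$ to $(4,0)$
and $(0,3)$. The curve $C$ is connected and crosses itself at $(1,2)$.
We recover the non-K\"ahler example of \cite{To}.
\end{example}

\setcounter{section}{2}
\setcounter{subsection}{0}
\setcounter{equation}{0}
\setcounter{theorem}{0}

\subsection{The polygon and its faces}
\label{sec:2.1}

Throughout part~2, $(\Gamma,\alpha,\Phi)$ is a moment graph satisfying
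(B), and $\Delta$ is the convex hull of its image.

Suppose two of the weights at a vertex generate a sublattice
$\Lambda'$ of index $k>1$, and let $H$ be the annihilator of
$\Lambda'$ in $G$. By (A3), at every vertex of the component of
$\Gamma_H$ through this vertex two weights generate $\Lambda'$, and
the class of the third weight in $\Lambda/\Lambda'$ is always the same
generator. So this component is a cycle. We call it a \emph{face}.

A vertex is a \emph{corner} if its weights lie in an open half-plane.
Otherwise it is an \emph{inner vertex}, and by (A2) its weights
generate $\fg^*$ as a cone. An edge is \emph{outer} if the other two
weights at one end lie on the same side of it, and \emph{inner} if
they lie on opposite sides. By (A3) it does not matter which end is
used.

\begin{lemma}
\label{lem:1}
The map $\Phi$ sends the corners bijectively to the corners of
$\Delta$ and the outer edges bijectively to the sides. It sends the
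inner vertices and the interiors of the inner edges into the interior
of $\Delta$. It maps each face $F$ homeomorphically onto the boundary
of a convex polygon $P_F$.
\end{lemma}

\begin{proof}
For generic $\xi$, a vertex at which $\Phi^\xi$ is least is a local
minimum, so by (B) it is the only local minimum. Hence each corner of
$\Delta$ has exactly one vertex $p$ over it, the weights at $p$
generate the tangent cone of $\Delta$ at $\Phi(p)$, and every corner
of $\Gamma$ is such a vertex. The outer edges are the edges which are
extreme in these cones, so they run along sides of $\Delta$. Both ends
of an outer edge are corners, so it covers a whole side. The third
edge at a corner is inner and points into the interior of $\Delta$,
and an inner vertex clearly cannot lie on $\partial\Delta$.

The same argument applies to a face, all of whose vertices are corners
of the face.
\end{proof}

\subsection{The skeleton}
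\label{sec:2.2}

Take the subgraph of $\Gamma$ formed by the inner edges and their
endpoints. For each face $F$, attach a copy of $P_F$ to it along those
sides of $P_F$ which are inner edges. The result is the
\emph{skeleton} $\Sigma$, and $\Phi$ extends to a map
$\Sigma\to\Delta$. This map is locally injective, because the polygons
attached along an inner edge lie on opposite sides of it, and those
attached at a vertex lie in different sectors.

An affine function on $\fg^*$ will be called \emph{integral} if its
slope takes integer values on $\Lambda$; its constant term is
arbitrary. We are going to attach to each point of $\Sigma$ a finite
set of affine functions, determined up to adding one integral function
to all of them.

Let $p$ be a vertex with weights $\alpha_1,\alpha_2,\alpha_3$, and let
$\sum\epsilon_ik_i\alpha_i=0$ be the primitive relation among them,
with $k_i>0$ and $\epsilon_i=\pm1$. By (A2), $k_i$ is the index of the
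lattice generated by the two weights other than $\alpha_i$. We call
the cone at $\Phi(p)$ spanned by those two weights \emph{sector $i$}.
It belongs to a face exactly when $k_i>1$. At an inner vertex we take
all $\epsilon_i=1$. At a corner we let $\alpha_3$ be the inner edge
and take $\epsilon=(1,1,-1)$.

Choose a linear form $h:\ZZ^3\to\ZZ$ which takes the value $-1$ on
$(\epsilon_ik_i)$. Writing $c=\Phi(p)+\sum y_i\alpha_i$, put
\begin{equation}
\label{eq:2.1}
\ell_i(c)=\frac{y_i}{k_i}+\epsilon_ih(y).
\end{equation}
The right side depends only on $c$. Its slope satisfies
\begin{equation}
\label{eq:2.2}
d\ell_i(\alpha_j)=\frac{\delta_{ij}}{k_i}+\epsilon_ih_j
\equiv\frac{\delta_{ij}}{k_i}\pmod\ZZ ,
\end{equation}
the $h_j$ being the coefficients of $h$. So $k_i$ is the denominator
of the slope of $\ell_i$. The weights identify $G$ with the group of
$t\in U(1)^3$ for which $\prod t_i^{\epsilon_ik_i}=1$. Regarding
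$k_id\ell_i$ as a homomorphism $U(1)\to G$, we get from (\ref{eq:2.2})
\begin{equation}
\label{eq:2.3}
\prod_i t_i^{\,k_id\ell_i}=t\qquad\text{for all }t\in G .
\end{equation}
At an inner vertex, $\ell_i$ is the least of the three functions on
sector $i$. At a corner, the lesser of $\ell_1,\ell_2$ is $\ell_1$ on
sector $1$ and $\ell_2$ on sector $2$.

Let $e$ be an edge at $p$ with weight $\alpha$, let $\beta,\gamma$ be
the other two weights at $p$, and put
\begin{equation}
\label{eq:2.4}
J_e(c)=\frac{\det(\alpha,c-\Phi(p))}{\det(\alpha,\beta)\det(\alpha,\gamma)} .
\end{equation}
By (A3), $J_e$ merely changes sign if the other end of $e$ is used.
Let $\ell^\beta$ and $\ell^\gamma$ be the functions of the sectors
spanned by $\alpha,\beta$ and by $\alpha,\gamma$. It follows from
(\ref{eq:2.1}) that, when $\det(\alpha,\beta)>0$,
\begin{equation}
\label{eq:2.5}
\ell^\beta-\ell^\gamma=J_e\ \text{ if $e$ is inner},\qquad
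\ell^\beta+\ell^\gamma=J_e\ \text{ if $e$ is outer}.
\end{equation}

For $\sigma\in\Sigma$ we now define a set $\cL_\sigma$ as follows.
\begin{enumerate}
\item If $\sigma$ is an inner vertex,
$\cL_\sigma=\{\ell_1,\ell_2,\ell_3\}$.
\item If $\sigma$ is any other point of an inner edge,
$\cL_\sigma=\{\ell^\beta,\ell^\gamma\}$, computed at an end of the
edge.
\item If $\sigma$ is any other point of a polygon $P_F$, then
$\cL_\sigma$ consists of the function of the sector of $F$ at one of
its vertices.
\end{enumerate}
By (\ref{eq:2.2}) and (A3), the slope of the function of a sector
does not change, modulo integral slopes, as one moves along an edge.
Together with (\ref{eq:2.5}), this shows that $\cL_\sigma$ is well
defined up to adding an integral function. Equalities between such
sets will always be understood in this sense.

Say that a member of a finite set of functions is \emph{active} at $c$
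if it attains the minimum of the set at $c$. From the definitions we
have, for $c\in\Delta$ near $\Phi(\sigma)$:
\begin{enumerate}
\item[(L)] If $c=\Phi(\sigma')$ with $\sigma'$ near $\sigma$, the
members of $\cL_\sigma$ active at $c$ form the set $\cL_{\sigma'}$.
If not, just one member is active, and it is integral.
\end{enumerate}

\subsection{The Duistermaat--Heckman function}
\label{sec:2.3}

There is a continuous piecewise affine function $f$ on $\fg^*$ which
vanishes outside $\Delta$ and changes by $J_e$ whenever one crosses an
edge $e$ into the side $\det(\alpha,c-\Phi(p))>0$. To see this one has
only to check that the changes add up to zero around each vertex. This
is the identity
\[
\det(\alpha_2,\alpha_3)\,\alpha_1+\det(\alpha_3,\alpha_1)\,\alpha_2
+\det(\alpha_1,\alpha_2)\,\alpha_3=0 .
\]
The denominator in (\ref{eq:2.4}) is negative for inner edges and
positive for outer edges. So on $\Delta$ the function $f$ is concave,
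it vanishes on the boundary, and it is positive in the interior. In
particular, every line through the interior of $\Delta$ meets an inner
edge, since $f$ cannot be affine along it.

Let $c_0\in\partial\Delta$. Choose a corner $p$ such that $c_0$ is
either $\Phi(p)$ or an interior point of a side ending there. With the
notation of \S\ref{sec:2.2} at $p$, let $\cL'$ be the set of members
of $\{\ell_1,\ell_2\}$ active at $c_0$, and let $\cL''=\{\ell_3\}$.
By (\ref{eq:2.5}),
\begin{equation}
\label{eq:2.6}
f=\min\cL'+\ell_3\qquad\text{on $\Delta$ near $c_0$}.
\end{equation}
Each of $\cL'$ and $\cL''$ either consists of one integral function or
is $\cL_\sigma$ for a point $\sigma$ over $c_0$. Every point of
$\Sigma$ over $c_0$ occurs in this way exactly once.

\subsection{Presentations}
\label{sec:2.4}

Fix a generic primitive integral vector $\xi\in\fg$. A \emph{strip} is
a set $S=\{c:c(\xi)\in I\}$ meeting $\Delta$, where $I$ is an open
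interval or $\RR$. Let $\Sigma_S$ be the part of $\Sigma$ over $S$.

\begin{definition}
A \emph{presentation} over $S$ consists of a finite set of
\emph{colors} $j=1,\dots,m$ and, for each color, a nonempty finite set
$\cL_j$ of affine functions with rational slopes, a nonzero linear
form $L_j$ on $\CC^2$, and a subset $\Sigma_j$ of $\Sigma_S$. The
$\Sigma_j$ are open and closed, possibly empty, and partition
$\Sigma_S$. We require:
\begin{enumerate}
\item[(P1)] $\Phi$ is injective on $\Sigma_j$. For $c\in\Delta\cap S$,
the members of $\cL_j$ active at $c$ form the set $\cL_\sigma$ if
$c=\Phi(\sigma)$ with $\sigma\in\Sigma_j$. If
$c\notin\Phi(\Sigma_j)$, just one member is active, and it is
integral.
\item[(P2)] The functions $f_j=\min\cL_j$ add up to $f$ on
$\Delta\cap S$.
\item[(P3)] If $i\neq j$ and $\Phi(\Sigma_i)$ meets $\Phi(\Sigma_j)$,
then $L_i$ and $L_j$ are linearly independent.
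\end{enumerate}
We say that the color $j$ is \emph{trivial at $c$} if
$c\notin\Phi(\Sigma_j)$.
\end{definition}

\begin{lemma}
\label{lem:2}
If $\Phi$ is injective on each component of $\Sigma_S$, there is a
presentation over $S$.
\end{lemma}

\begin{proof}
Let the $\Sigma_j$ be the components, and choose the $L_j$ pairwise
independent. Assign to $c\in\Delta\cap S$ the germ of
$\min\cL_\sigma$ if $c=\Phi(\sigma)$ with $\sigma\in\Sigma_j$, and the
zero germ otherwise. By (L), these germs fit together modulo integral
functions. Since $\Delta\cap S$ is convex, they come from one function
$f_j$ on this set. It is locally concave, hence concave.

Let $\cL_j$ be the set of affine functions which agree with $f_j$ on
some open set. If such a function equals $f_j$ at $c$, then by
concavity it equals $f_j$ on the convex hull of $c$ and that open set,
so it occurs in the germ at $c$. This gives (P1).

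By (\ref{eq:2.5}), $\sum f_j$ and $f$ change by the same amount across
the inner edges, so their difference is affine. By (\ref{eq:2.6}) the
difference is integral. Subtracting it from the members of $\cL_1$
gives (P2).
\end{proof}

\begin{lemma}
\label{lem:3}
Every line $c(\xi)=\tau$ which meets $\Delta$ lies in a strip over
which there is a presentation.
\end{lemma}

\begin{proof}
The part of $\Sigma$ over the line is a finite graph with a locally
injective map to the line. Each of its components is therefore a point
or an arc, and is mapped injectively. Since $\Phi$ is locally
injective and the components are compact, they have disjoint
neighborhoods in $\Sigma$ on each of which $\Phi$ is injective. For a
thin enough strip, $\Sigma_S$ lies in the union of these
neighborhoods, and Lemma~\ref{lem:2} applies.
\end{proof}

\subsection{The K\"ahler manifold of a presentation}
\label{sec:2.5}

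Let a presentation over $S$ be given. Regard the $\cL_j$ as disjoint
sets with $N$ elements in all. For each of these elements $\ell$, let
$k_\ell$ be the denominator of its slope and let $w_\ell$ be a complex
variable. Put
\[
W_j(w)=\prod_{\ell\in\cL_j}w_\ell^{k_\ell},\qquad
\cV=\{(w,x)\in\CC^N\times\CC^2:\ W_j(w)=L_j(x)\text{ for all }j\},
\]
and let
\[
K=\{(t,s)\in U(1)^N\times U(1):\ W_j(t)=s\text{ for all }j\},\qquad
\rho(t)=\prod_\ell t_\ell^{\,k_\ell d\ell}\in G .
\]
Identify $T^*G=\fg^*\times G$ with the complex torus $G_\CC$ by means
of a flat K\"ahler structure. The group $K$ acts on $G_\CC\times\cV$
by
\[
(t,s)\cdot(c,g,w,x)=(c,\rho(t)^{-1}g,tw,sx),
\]
and $G$ acts on the first factor, with moment map $c$. A moment map
for $K$ is
\[
(\theta,\vartheta)\longmapsto
\sum_\ell\theta_\ell\bigl(|w_\ell|^2-k_\ell\,\ell(c)\bigr)+\vartheta|x|^2 .
\]
It vanishes exactly when there are real numbers $h_j$ such that
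\begin{equation}
\label{eq:2.7}
|w_\ell|^2=k_\ell\bigl(\ell(c)-h_j\bigr)\quad(\ell\in\cL_j),\qquad
|x|^2=\sum_jh_j .
\end{equation}
Let $\widehat M$ be the set of points of $G_\CC\times\cV$ with
$c\in S$ which satisfy (\ref{eq:2.7}). We call $M_S=\widehat M/K$ the
\emph{model} of the presentation.

\begin{theorem}
\label{th:2.1}
The model is a connected K\"ahler manifold of real dimension six, and
$c:M_S\to S$ is a proper moment map with image $\Delta\cap S$. The
fixed points correspond to the vertices over $S$, and have the
prescribed weights. The one-dimensional orbits correspond to the
interior points of edges over $S$, the orbit of a point of $e$ having
stabilizer $\ker\alpha_{p,e}$. In both cases the value of $c$ is the
value of $\Phi$ at the corresponding point of $\Gamma$.
\end{theorem}

\begin{proof}
\emph{Orbits.} By (\ref{eq:2.7}), $h_j\le f_j(c)$, with equality if
and only if $W_j=0$. In that case the variables of color $j$ which
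vanish are exactly the active ones. The concave function $\sum f_j$ is
positive on the interior of $\Delta\cap S$ and zero on
$\partial\Delta\cap S$, so it is negative on $S-\Delta$. Since
$|x|^2\le\sum f_j(c)$, it follows that $c$ is a proper map into
$\Delta\cap S$, and that $x=0$ if and only if $c\in\partial\Delta$.

Fix an interior point $c$ and a line $[x]$ in $\CC^2$. As $h_j$
increases to $f_j(c)$, the modulus $|W_j|$ decreases from $\infty$ to
$0$. So the equation $|W_j|=|L_j(x)|$ makes $h_j$ a continuous
nonincreasing function of $|x|$, and $|x|^2=\sum h_j$ has exactly one
solution. The phases of $w$ and $x$ can be chosen to satisfy the
equations of $\cV$, and any two choices differ by an element of $K$.
Thus there is exactly one $G$-orbit in $M_S$ for each pair $(c,[x])$.
Similarly there is exactly one over each point of
$\partial\Delta\cap S$. In particular $M_S$ is connected.

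\emph{Smoothness.} Consider a point of $\widehat M$. If $W_j\ne0$, or
if $j$ is trivial at $c$, then $dW_j\neq0$. The remaining colors are
those which are nontrivial at $c$ and have $L_j(x)=0$; call them
\emph{singular}. If $x\neq0$, there is at most one singular color, by
(P3). If $x=0$, there are at most two, by \S\ref{sec:2.3}, and their
forms $L_j$ are independent. Hence the equations of $\cV$ have
independent differentials at the point.

\emph{Stabilizers.} We describe the stabilizer $K_0$ of $(w,x)$ in $K$
by means of a subset $\cF$ of the three indices at a suitable vertex.
An element $(t,s)$ of $K_0$ has $t_\ell=1$ for every inactive $\ell$,
and $t_\ell=s$ for the active member of each color which is trivial at
$c$.

Suppose $x\neq0$, so that $s=1$. If there is no singular color, then
$K_0$ is trivial, and we put $\cF=\emptyset$. If there is one, its
active members are the functions $\ell_i+u$, $i\in\cF$, where $u$ is
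integral and $\{\ell_i\}_{i\in\cF}=\cL_\sigma$. Then $K_0$ is the
group of $(t_i)_{i\in\cF}$ with $\prod t_i^{k_i}=1$, and
$\rho(t)=\prod_{i\in\cF}t_i^{k_id\ell_i}$.

Suppose $x=0$. Let $\cF$ be the set of indices occurring in $\cL'$ and
$\cL''$. For $i\in\cF$, let $t_i$ be the corresponding coordinate of
$t$ if $\ell_i$ belongs to a singular color, and put $t_i=s$
otherwise. Then $K_0$ is the group of $(t_i)_{i\in\cF}$ with
$\prod_{\cL'}t_i^{k_i}=t_3^{k_3}$, the common value being $s$. Near
$c$ we have $\sum f_j=\min\cL'+\ell_3+u$ for an integral function $u$,
and
\[
\rho(t)=s^{du}\prod_{i\in\cF}t_i^{k_id\ell_i}.
\]
By (P2) and (\ref{eq:2.6}), $u=0$.

In all cases, (\ref{eq:2.3}) shows that $\rho$ is an isomorphism of
$K_0$ onto
\begin{equation}
\label{eq:2.8}
\{t\in G:\ t_i=1\text{ for }i\notin\cF\}.
\end{equation}
Since $\rho$ is injective on $K_0$, the group $K$ acts freely on
$\widehat M$. So $M_S$ is a smooth K\"ahler quotient. Its complex
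dimension is $2+(N+2-m)-(N+1-m)=3$, and the stabilizer of the point in
$G$ is (\ref{eq:2.8}).

If $\cF\ne\emptyset$, this group has dimension $|\cF|-1$. The case
$|\cF|=3$ occurs for exactly one orbit for each vertex, and the case
$|\cF|=2$ for exactly one orbit for each interior point of an edge.

Finally, use the equations of $\cV$ to eliminate $L_j(x)$ for each
singular color, and one variable $w_\ell$ with
$\partial W_j/\partial w_\ell\ne0$ for each of the other colors. On
the coordinates which remain, $K_0$ acts by the characters $t_i$,
$i\in\cF$, and by trivial characters. Reduction by $K$ removes only
trivial characters. So the weights at a fixed point are
$\alpha_1,\alpha_2,\alpha_3$.
\end{proof}

\subsection{Comparing two models}
\label{sec:2.6}

Call $\tau$ \emph{regular} if the line $c(\xi)=\tau$ passes through
the interior of $\Delta$ and contains no vertex. Let $\Delta_\tau$ be
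the part of this line in $\Delta$. For a presentation over a strip
containing the line, let $Z\subset M_S$ be the level set
$c(\xi)=\tau$. It is a compact five-manifold on which the circle
generated by $\xi$ acts locally freely. It has one one-dimensional
orbit for each edge which crosses the line. Two such level sets are
\emph{equivalent} if there is an equivariant diffeomorphism between
them which preserves the restricted two-forms and the moment maps, and
which matches the orbits belonging to the same edge.

\begin{theorem}
\label{th:2.2}
For regular $\tau$, the level sets of any two presentations are
equivalent.
\end{theorem}

We will use the following form of Moser's argument.

\begin{lemma}
\label{lem:4}
Let $Z$ be a compact connected $G$-manifold with finitely many
one-dimensional orbits, on which $\xi_Z$ does not vanish. Let
$\omega_r+\Phi_r$, $0\le r\le1$, be a smooth family of closed
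equivariant two-forms with $\Phi_r^\xi=\tau$ and
$\ker\omega_r=\RR\xi_Z$. If $\Phi_r$ is independent of $r$ on each
one-dimensional orbit, there is an equivariant isotopy of $Z$ which
carries $\omega_0+\Phi_0$ to $\omega_1+\Phi_1$.
\end{lemma}

\begin{proof}
The quotient of $Z$ by the circle is a compact symplectic orbifold
with a Hamiltonian circle action. Its fixed points are the
one-dimensional orbits of $Z$. By Kirwan's injectivity theorem
\cite{Ki,LT}, a class in $H^2_G(Z;\RR)$ which vanishes on these orbits
is zero. Hence there are invariant one-forms $\beta_r$ with
\[
\dot\omega_r=d\beta_r,\qquad\dot\Phi_r^\eta=\beta_r(\eta_Z),
\]
and by Hodge theory they can be chosen smoothly in $r$. Since
$\beta_r(\xi_Z)=0$, there are invariant vector fields $v_r$, smooth in
$r$, with $\iota(v_r)\omega_r=-\beta_r$. Then
$\dot\omega_r+d\,\iota(v_r)\omega_r=0$ and
$\dot\Phi_r^\eta+d\Phi_r^\eta(v_r)=0$, so the flow of $v_r$ is the
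required isotopy.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:2.2}]
We are free to make the strip thinner whenever necessary. We first
describe $Z$ in complex terms. Its preimage $\widehat Z$ in
$\widehat M$ is a level set of the moment map of $K\times S^1$, where
$S^1$ is generated by $\xi$, and this group acts locally freely on it.
Let $\cU\subset G_\CC\times\cV$ be the union of the orbits of
$(K\times S^1)_\CC$ through $\widehat Z$.

For a torus action of this kind, the moment image of a complex orbit
depends only on which of the coordinates $w_\ell$ and $x$ vanish on
it. By the description of the orbits in \S\ref{sec:2.5}, a point
$(w,x)$ of $\cV$ therefore comes from $\cU$ if and only if there is a
point $c\in\Delta_\tau$ with the following two properties:
\begin{enumerate}
\item $c$ is an end of $\Delta_\tau$ if and only if $x=0$;
\item for each $j$ with $L_j(x)=0$, the variables of color $j$ which
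vanish are those active at $c$.
\end{enumerate}
The quotient $Y=\cU/K_\CC$ is a complex $G_\CC$-manifold. By the
Kempf--Ness theorem for tori, $Z$ is identified with the quotient of
$Y$ by $\exp(i\RR\xi)$, and the two-form on $Z$ is pulled back from a
K\"ahler form on the orbifold $Y/\exp(\CC\xi)$.

Suppose that for two presentations there is a $G_\CC$-equivariant
biholomorphism between the manifolds $Y$ which matches the orbits
belonging to the same edge. It identifies the two level sets. Convex
combinations of the two forms again come from K\"ahler forms on the
quotient, and the two moment maps agree on the one-dimensional orbits.
So the level sets are equivalent by Lemma~\ref{lem:4}.

We now check that five operations on a presentation do not change the
equivalence class of $Z$.

\emph{1. Translating.} Add an integral function $u_j$ to the members
of $\cL_j$, where $\sum u_j=0$. This changes neither $\widehat M$ nor
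the action of $K$.

\emph{2. Discarding a function} $\ell$ which is nowhere active on
$\Delta_\tau$. The variable $w_\ell$ does not vanish on $\cU$, and the
character $t_\ell$ of $K_\CC$ is surjective. So $Y$ is the quotient of
$\cU\cap\{w_\ell=1\}$ by the subgroup $t_\ell=1$. This is the manifold
$Y$ of the smaller presentation.

\emph{3. Discarding a color} with $\cL_j=\{0\}$. Its only variable
equals $L_j(x)$ and can be eliminated, so $Y$ does not change.

\emph{4. Splitting a color.} Suppose that every member of $\cL_j$ is
active somewhere on $\Delta_\tau$. Since $\tau$ is regular, they are
active on consecutive subintervals of positive length. Suppose that
$j$ is trivial at some point of $\Delta_\tau$, and let $\ell_0$ be the
integral function active there. Let $A$ and $B$ be the sets of
functions active before and after $\ell_0$. Replace $j$ by two colors,
both having the linear form $L_j$, with the sets
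\[
A\cup\{\ell_0\}\qquad\text{and}\qquad
\{0\}\cup\{\ell-\ell_0:\ell\in B\}.
\]
Over a thin strip this is again a presentation, with $\Sigma_j$
divided into two parts whose images are disjoint.

Let $w_0$ be the old variable of $\ell_0$, and let $w_0'$ and $w_0''$
be the new variables of $\ell_0$ and of $0$. Let $W_A$ and $W_B$ be
the monomials $\prod w_\ell^{k_\ell}$ over $A$ and over $B$. Map the
old variety $\cV$ to the new one by
\[
w_0'=w_0W_B,\qquad w_0''=w_0W_A ,
\]
keeping all other variables. The same formulas map the old group $K$
to the new one, and they preserve $\rho$. By the description of $\cU$
above, they map the old set $\cU$ into the new one. Since no point of
$\Delta_\tau$ has active functions from both $A$ and $B$, each of
these two sets is covered by its open subsets $W_A\neq0$ and
$W_B\neq0$.

Where $W_B\neq0$, use the groups to set the variables of $B$ equal to
one, as in operation~2. Then $w_0'=w_0$, while $w_0''=L_j(x)$ can be
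eliminated as in operation~3. So the induced map of the manifolds $Y$
is biholomorphic over this open set. The same holds where $W_A\neq0$.
Thus we have an equivariant biholomorphism, and it matches the orbits
belonging to the same edge.

\emph{5. Moving the linear forms.} The forms $(L_j)$ allowed by (P3)
make up the complement of some complex hypersurfaces in
$(\CC^2-\{0\})^m$, which is connected. Along a path in this set, the
proof of Theorem~\ref{th:2.1} shows that the level sets form a smooth
proper family of $G$-manifolds. Trivialize the family equivariantly.
On the orbit belonging to an edge, the moment map is always the point
where that edge crosses $\Delta_\tau$. So Lemma~\ref{lem:4} applies.

To finish the proof, start with any presentation and apply operation~2
as often as possible. If $\Sigma_j$ contains two components of
$\Phi^{-1}(\Delta_\tau)\subset\Sigma$, then $j$ is trivial at some
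point between their images, and operation~4 separates them. A color
which contains no component consists of a single integral function.
It can be removed by operations~1 and~3; there is another color to
translate, because $\Delta_\tau$ meets an inner edge.

We arrive at a presentation whose colors are the components of
$\Phi^{-1}(\Delta_\tau)$ and whose functions are all active somewhere
on $\Delta_\tau$. Given two such presentations, (P1) shows that
corresponding sets $\cL_j$ differ locally along $\Delta_\tau$ by an
integral function $u_j$. Since $\Delta_\tau$ is connected, one
function $u_j$ serves everywhere, and $\sum u_j=0$ by (P2). So the two
presentations are related by operations~1 and~5.
\end{proof}

\subsection{The proof of Theorem~\ref{th:1.1}}
\label{sec:2.7}

The necessity of (B) was proved in \S\ref{sec:1.2}. Assume (B). By
Lemma~\ref{lem:3} and compactness there are numbers
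\[
\tau_0<\tau_1<\dots<\tau_n
\]
such that $\Delta$ lies strictly between the levels $\tau_0$ and
$\tau_n$, the levels $\tau_1,\dots,\tau_{n-1}$ are regular, and for
each $i$ the set $\tau_{i-1}\le c(\xi)\le\tau_i$ lies in a strip which
has a presentation. Let $M_i$ be its model.

By Theorem~\ref{th:2.2} the level sets of $M_i$ and $M_{i+1}$ at
$\tau_i$ are equivalent. By the equivariant coisotropic embedding
theorem \cite{GS2}, an equivalence extends to an equivariant
symplectomorphism of neighborhoods. This extension preserves the
moment maps, because it does so on the level set. The moment maps are
proper, so for small $\varepsilon$ we obtain an isomorphism between
the parts of $M_i$ and $M_{i+1}$ on which
$|c(\xi)-\tau_i|<\varepsilon$.

Use these isomorphisms to glue together the pieces
\[
\{\tau_{i-1}-\varepsilon<c(\xi)<\tau_i+\varepsilon\}\subset M_i .
\]
The result is a compact connected symplectic manifold $M$ with a
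Hamiltonian action of $G$. By Theorem~\ref{th:2.1}, its fixed points,
their weights and their moment images are the prescribed ones. In
particular $M$ is a GKM manifold and the action is effective. The
gluing maps match the orbits which belong to the same edge. So the
one-dimensional orbits belonging to an edge $e$ fit together into an
invariant sphere joining the two ends of $e$, and there are no other
one-dimensional orbits. Hence $M$ realizes $(\Gamma,\alpha,\Phi)$.
\qed

\subsection{The proof of Theorem~\ref{th:1.2}}
\label{sec:2.8}

If $\Phi$ is injective on each component of $\Sigma$,
Lemma~\ref{lem:2} gives a presentation over $S=\fg^*$. By
Theorem~\ref{th:2.1} its model is a compact K\"ahler manifold which
realizes the graph.

Conversely, let $M$ be a K\"ahler realization. Since $M^G$ is finite,
$h^{2,0}(M)=0$ \cite{CL}. So $M$ is projective, and the action extends
to an algebraic action of $G_\CC$. For $c\in\Delta$, let $M^{ss}_c$ be
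the set of points whose $G_\CC$-orbit has closure meeting
$\Phi^{-1}(c)$. By \cite{HM} this set is Zariski open and has a
projective good quotient $X_c$, and the natural map
$\Phi^{-1}(c)/G\to X_c$ is a bijection.

If $c$ is an interior point, the generic $G_\CC$-orbit meets
$\Phi^{-1}(c)$ and is closed in $M^{ss}_c$ \cite{A}. Then $X_c$ is a
normal projective curve with function field $\CC(M)^{G_\CC}$. So all
these curves are canonically one curve $X$. The quotient maps fit
together into a $G_\CC$-invariant morphism $\pi$ to $X$, defined on an
open set containing $\Phi^{-1}(\operatorname{int}\Delta)$, and
$(\Phi,\pi)$ separates the $G$-orbits over the interior of $\Delta$.

An inner edge corresponds to a sphere in $M$. A face $F$ corresponds
to a four-dimensional component of some $M^H$, which is a toric
manifold with polygon $P_F$. Thus the part of $\Sigma$ over the
interior of $\Delta$ embeds in $M/G$. Each of these spheres and toric
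manifolds contains a dense $G_\CC$-orbit, so $\pi$ is constant on it,
wherever $\pi$ is defined. The part of a component of $\Sigma$ which
lies over the interior of $\Delta$ is connected, so $\pi$ is constant
on it too. Therefore $\Phi$ is injective on this part.

Finally, suppose two points of one component lie over the same point
of $\partial\Delta$. By \S\ref{sec:2.3}, one of them corresponds to
$\cL''$, and so has a neighborhood which covers a full neighborhood of
that point in $\Delta$. The other is a limit of points lying over the
interior. This contradicts what we have just proved. \qed

\end{document}
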